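\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hol}{{\mathcal H}}
\newcommand{\Schw}{{\mathcal S}}
\newcommand{\Distr}{{\mathcal D}}
\newcommand{\one}{{\bf 1}}
\newcommand{\wh}{\widehat}
\newcommand{\ud}{\, d}
\newcommand{\Tr}{{\rm tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Dirichlet interpolation by one-sided potentials]{Complex interpolation with Dirichlet boundary conditions by one-sided potentials}
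\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lindemulder, Meyries and Veraar on complex interpolation of UMD-valued Bessel potential spaces on the half line with a power weight and Dirichlet boundary conditions. The argument uses the operators $(1\pm\partial_t)^z$ in place of the Bessel potentials. The boundary is then handled, for all admissible orders at once, by one explicit integral and Minkowski's inequality. The proof also shows that no assumption on the two endpoint orders is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper contains a new proof of the following result of Lindemulder, Meyries and Veraar \cite[Theorem 6.7]{LMV}. Let $X$ be a UMD space, $p\in(1,\infty)$, $\gamma\in(-1,p-1)$ and $w_\gamma(t)=|t|^\gamma$. Write $H^{s,p}_0(\R_+,w_\gamma;X)$ for the closure of the test functions in the Bessel potential space $H^{s,p}(\R_+,w_\gamma;X)$. If $\theta\in(0,1)$ and $s=(1-\theta)s_0+\theta s_1$, then
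\[
[H^{s_0,p}_0(\R_+,w_\gamma;X),H^{s_1,p}_0(\R_+,w_\gamma;X)]_\theta=H^{s,p}_0(\R_+,w_\gamma;X),
\]
provided that $s_0$, $s_1$ and $s$ are larger than $\frac{1+\gamma}{p}-1$ and lie outside $\frac{1+\gamma}{p}+\N_0$. In Theorem \ref{thm:main} we obtain this identity under these conditions on $s$ alone. Proposition \ref{prop:traces} describes the spaces by boundary values. In particular, it turns the case $s_0=0$, $s_1=1$ into a formula for $[L^p,W^{1,p}_0]_\theta$, see \eqref{eq:model}.

For $X=\C$ and $\gamma=0$ the theorem goes back to Seeley \cite{Se72}, and its counterpart for the real method to Grisvard \cite{Gr}. The usual approach rests on the boundedness of $f\mapsto\one_{\R_+}f$ on Bessel potential spaces of small order, found by Shamir \cite{Sh62} and Strichartz \cite{St}. For weighted UMD-valued spaces this was proved with paraproducts in \cite{MV}, with difference norms in \cite{Li}, and in a more elementary way in \cite{LMV}. Half spaces and more general boundary operators are treated in \cite[Section VIII.2]{Am} and, with weights and building on \cite{LMV}, in \cite{Ro}.

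The simplest earlier proof known to us is that of \cite{LMV}. There the multiplier theorem is derived from a singular integral formula for $(-\Delta)^{s/2}$, a fractional Hardy inequality, the Hardy--Hilbert inequality and, for $s<0$, duality. The interpolation identity is then reached through trace theory, reflection operators on spaces of positive and negative order, and several retraction arguments. Of these tools we keep only the Hardy--Hilbert inequality, which takes one line in the form we need. As in \cite{LMV}, the UMD property enters through Mihlin's theorem.

Our proof consists of three inequalities for a test function $f$ on $\R_+$, extended by zero to $\R$. In abbreviated notation they read
\[
\|f\|_{H^s(\R_+)}\lesssim\|f\|_{[H_0^{s_0},H_0^{s_1}]_\theta}\lesssim\|f\|_{H^s(\R)}\lesssim\|f\|_{H^s(\R_+)}.
\]
The first follows from the three lines lemma, applied with the operators $(1-\partial_t)^z$, which respect restriction to $\R_+$. The second follows by writing down a holomorphic function with the operators $(1+\partial_t)^z$, which respect supports in $\R_+$. For the third, put $g=(1-\partial_t)^sf$. The two norms are then equivalent to the weighted $L^p$-norms of $g$ over $\R$ and over $\R_+$, and an explicit kernel of Hilbert type recovers $g|_{\R_-}$ from $g|_{\R_+}$.

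The individual ingredients have classical sources. Support preserving operators such as $(1\pm\partial_t)^z$ are standard in Wiener--Hopf theory, see \cite{Es} and \cite[Section 2.10]{Tr}; for related half-line estimates see Shamir \cite{Sh64}. The first two inequalities adapt the well-known argument for operators with bounded imaginary powers, see \cite{Se71} and \cite[Section 1.15.3]{Tr}. The kernel formula of Lemma \ref{lem:kernel} is an exponentially damped version of the formulas of Rubin and Samko for restricting and continuing Riemann--Liouville integrals, which also serve to show that indicator functions are multipliers on spaces of such integrals, see \cite[\S\S 11 and 13]{SKM}. Our contribution is to combine these ideas into a direct proof of the weighted vector-valued theorem. The argument is one-dimensional, and we do not reprove the multiplier theorem of \cite{MV,LMV} on $\R^d$ for $d\geq2$.

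\subsubsection*{Overview}
\begin{itemize}
\item Section \ref{sec:prel} states the two results that we quote: Mihlin's theorem and a density lemma of Calder\'on.
\item Section \ref{sec:spaces} expresses the Bessel potential norms through $(1\pm\partial_t)^z$.
\item Section \ref{sec:zero} contains the kernel formula and the estimate for extension by zero.
\item Section \ref{sec:int} contains the proof of the main theorem, followed by the description by traces and the version on the whole line.
\end{itemize}

\subsubsection*{Notation}
Throughout, $X$ is a complex UMD space, $p\in(1,\infty)$, $\gamma\in(-1,p-1)$ and
\[
a:=\frac{1+\gamma}{p}\in(0,1).
\]
We call $s\in\R$ \emph{admissible} if $s>a-1$ and $s\notin a+\N_0$. Equivalently, $s-k\in(a-1,a)$ for some $k\in\N_0$. We put $\R_+=(0,\infty)$, $\R_-=(-\infty,0)$ and $\Distr_+=C_c^\infty(\R_+;X)$. Elements of $\Distr_+$ are also regarded as functions on $\R$ that vanish outside $\R_+$. The Fourier transform is $\F f(\xi)=\wh f(\xi)=\int e^{-it\xi}f(t)\ud t$. Constants implicit in $\lesssim$ may depend on $X$, $p$, $\gamma$, $\theta$ and the real orders of smoothness involved.

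\section{Preliminaries}\label{sec:prel}

\subsection{Weights}
For $\Omega\in\{\R,\R_+,\R_-\}$ we abbreviate $L(\Omega)=L^p(\Omega,w_\gamma;X)$, so that
\[
\|f\|_{L(\Omega)}^p=\int_\Omega\|f(t)\|^p\,|t|^\gamma\ud t.
\]
The space $C_c^\infty(\Omega;X)$ is dense in $L(\Omega)$. Both $w_\gamma$ and its dual weight $w_\gamma'=w_\gamma^{-1/(p-1)}$ are locally integrable. Together with H\"older's inequality this gives $\Schw(\R;X)\hookrightarrow L(\R)\hookrightarrow\Schw'(\R;X)$ and $L(\R)\hookrightarrow L^1_{\rm loc}(\R;X)$.

\subsection{Fourier multipliers and UMD spaces}
For background on UMD spaces see \cite{HNVW}. Since $w_\gamma$ is a Muckenhoupt $A_p$-weight, the following form of Mihlin's theorem is a special case of \cite[Proposition 3.1]{MV}, which is based on \cite{HH}. The linear dependence on $C_m$ follows by normalizing $m$.

\begin{proposition}\label{prop:Mihlin}
If $m\in C^3(\R\setminus\{0\})$ and $C_m:=\max_{0\leq j\leq3}\sup_{\xi\neq0}|\xi^jm^{(j)}(\xi)|$ is finite, then $f\mapsto\F^{-1}(m\wh f)$ extends from $\Schw(\R;X)$ to a bounded operator on $L(\R)$ of norm $\lesssim C_m$.
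\end{proposition}

\subsection{The complex method}
For a Banach couple $(Y_0,Y_1)$, let $\Hol=\Hol(Y_0,Y_1)$ consist of the bounded continuous functions $F:\{0\leq\Re z\leq1\}\to Y_0+Y_1$ that are holomorphic in the open strip and for which $\tau\mapsto F(j+i\tau)$ belongs to $C_0(\R;Y_j)$ for $j=0,1$. Its norm is $\|F\|_\Hol=\max_j\sup_\tau\|F(j+i\tau)\|_{Y_j}$, and $[Y_0,Y_1]_\theta=\{F(\theta):F\in\Hol\}$ carries the quotient norm.

\begin{lemma}[Calder\'on]\label{lem:Calderon}
Let $D$ be a dense subspace of $Y_0\cap Y_1$. The finite sums of functions $z\mapsto e^{\delta z^2+\lambda z}y$ with $\delta>0$, $\lambda\in\R$ and $y\in D$ are dense in $\Hol$.
\end{lemma}

For $D=Y_0\cap Y_1$ this is \cite[Lemma 4.2.3]{BL}. The general case follows by approximating each $y$.

\section{Weighted function spaces}\label{sec:spaces}

\subsection{Definitions}
For $s\in\R$, the space $H^s(\R)=H^{s,p}(\R,w_\gamma;X)$ consists of all $f\in\Schw'(\R;X)$ with
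\[
\|f\|_{H^s(\R)}:=\big\|\F^{-1}[(1+\xi^2)^{s/2}\wh f\,]\big\|_{L(\R)}<\infty.
\]
It contains $\Schw(\R;X)$ continuously and densely, because this is so for $s=0$. The space $H^s(\R_+)=H^{s,p}(\R_+,w_\gamma;X)$ consists of the restrictions $u|_{\R_+}$ of elements $u\in H^s(\R)$, with the quotient norm, and $H^s_0(\R_+)$ is the closure of $\Distr_+$ in $H^s(\R_+)$. These are the definitions used in \cite{LMV}. The last two spaces are Banach spaces that embed continuously into $\Distr'(\R_+;X)$. By Proposition \ref{prop:Mihlin}, each of the three scales decreases as $s$ increases, with continuous inclusions.

\subsection{One-sided potentials}
For $z\in\C$ we define, with the principal branch of the power,
\[
J_\pm^zf=(1\pm\partial_t)^zf:=\F^{-1}[(1\pm i\xi)^z\wh f\,].
\]
These operators act on $\Schw(\R;X)$ and on $\Schw'(\R;X)$, and $J_\pm^zJ_\pm^{z'}=J_\pm^{z+z'}$. Let
\[
K_\alpha(t)=\frac{e^{-t}t^{\alpha-1}}{\Gamma(\alpha)},\qquad t>0,\ \alpha\in\C,
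\]
and $K_\alpha(t)=0$ for $t\leq0$. If $\Re\alpha>0$, then $\wh{K_\alpha}(\xi)=(1+i\xi)^{-\alpha}$. Hence, for such $\alpha$ and $f\in\Schw(\R;X)$,
\begin{equation}\label{eq:potentials}
J_+^{-\alpha}f=K_\alpha*f,\qquad J_-^{-\alpha}f(t)=\int_t^\infty K_\alpha(y-t)f(y)\ud y.
\end{equation}

\begin{lemma}\label{lem:J}
The operators $J_\pm^z$ have the following properties.
\begin{enumerate}[$(1)$]
\item\label{it:entire} For $f\in\Schw(\R;X)$ the map $z\mapsto J_\pm^zf\in\Schw(\R;X)$ is entire, and each of its Schwartz seminorms is $O(e^{2|\Im z|})$ on vertical strips.
\item\label{it:lift} For $r,s,\tau\in\R$ one has $\|J_\pm^{s+i\tau}f\|_{H^{r-s}(\R)}\lesssim e^{2|\tau|}\|f\|_{H^r(\R)}$, uniformly in $\tau$. In particular, $J_\pm^s:H^s(\R)\to L(\R)$ is an isomorphism.
\item\label{it:plus} If $f\in\Distr_+$, then $J_+^zf$ belongs to the closure of $\Distr_+$ in $\Schw(\R;X)$.
\item\label{it:minus} If $u\in\Schw'(\R;X)$ vanishes on $\R_+$, then so does $J_-^zu$.
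\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\arg(1\pm i\xi)|<\pi/2<2$, for $z$ in a vertical strip and $j\in\N_0$ we have
\[
|\partial_\xi^j(1\pm i\xi)^z|\leq C_j\,e^{2|\Im z|}(1+\xi^2)^{(\Re z-j)/2}.
\]
This gives \eqref{it:entire}. It also gives \eqref{it:lift}, by Proposition \ref{prop:Mihlin} with $m(\xi)=(1\pm i\xi)^{s+i\tau}(1+\xi^2)^{-s/2}$.

For \eqref{it:plus}, choose $b>0$ such that $f$ is supported in $[b,\infty)$, and $n\in\N$ with $n>\Re z$. The Schwartz function $J_+^zf=(1+\partial_t)^n(K_{n-z}*f)$ is again supported in $[b,\infty)$, and it suffices to cut it off smoothly at infinity. Finally, $(J_-^zu)(\phi)=u(J_+^z\phi)$ for $\phi\in C_c^\infty(\R_+)$, so \eqref{it:minus} follows from the scalar case of \eqref{it:plus}.
\end{proof}

The quotient norm of $H^s(\R_+)$ can now be computed from any extension.

\begin{lemma}\label{lem:norm}
Let $s\in\R$, $u\in H^s(\R)$ and $f=u|_{\R_+}$. Then, uniformly in $\tau\in\R$,
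\[
\|f\|_{H^s(\R_+)}\lesssim\|J_-^su\|_{L(\R_+)},\qquad \|J_-^{s+i\tau}u\|_{L(\R_+)}\lesssim e^{2|\tau|}\|f\|_{H^s(\R_+)}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:J}\eqref{it:minus}, the distribution $J_-^{-s}(\one_{\R_+}J_-^su)$ agrees with $u$ on $\R_+$. Lemma \ref{lem:J}\eqref{it:lift} bounds its $H^s(\R)$-norm by a multiple of $\|J_-^su\|_{L(\R_+)}$, which is the first estimate. Also by Lemma \ref{lem:J}\eqref{it:minus}, the restriction of $J_-^{s+i\tau}u$ to $\R_+$ is the same for all extensions $u$ of $f$. The second estimate follows from Lemma \ref{lem:J}\eqref{it:lift} by taking the infimum over these extensions.
\end{proof}

\section{Extension by zero}\label{sec:zero}

The next estimate is the only step in the proof of the main theorem that depends on the value of $s$.

\begin{theorem}\label{thm:zero}
If $s$ is admissible, then
\[
\|f\|_{H^s(\R)}\lesssim\|f\|_{H^s(\R_+)},\qquad f\in\Distr_+.
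\]
\end{theorem}

We deduce it from an identity which expresses $J_-^zf$ on $\R_-$ by its values on $\R_+$.

\begin{lemma}[Kernel formula]\label{lem:kernel}
Let $f\in\Distr_+$, $\Re z>-1$ and $x>0$. Then
\begin{equation}\label{eq:kernel}
J_-^zf(-x)=-\frac{\sin\pi z}{\pi}\int_0^\infty\Big(\frac yx\Big)^z\,\frac{e^{-x-y}}{x+y}\,J_-^zf(y)\ud y.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:J}\eqref{it:entire} both sides are holomorphic on $\{\Re z>-1\}$, so we may assume that $z\in(0,1)$. Put $g=J_-^zf$. We have
\[
g(-x)=\int_0^\infty K_{-z}(x+t)f(t)\ud t,\qquad f(t)=\int_t^\infty K_z(y-t)g(y)\ud y.
\]
Indeed, the second formula is \eqref{eq:potentials}. The first is \eqref{eq:potentials} when $\Re z<0$, and it persists for all $z\in\C$ because both of its sides are entire. We insert the second formula into the first. Since $g$ is bounded, Fubini's theorem applies and yields
\[
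g(-x)=\frac{1}{\Gamma(-z)\Gamma(z)}\int_0^\infty e^{-x-y}\Big(\int_0^y\frac{(y-t)^{z-1}}{(x+t)^{z+1}}\ud t\Big)g(y)\ud y.
\]
The inner integral equals
\[
\Big[-\frac{1}{z(x+y)}\Big(\frac{y-t}{x+t}\Big)^z\Big]_{t=0}^{t=y}=\frac{1}{z(x+y)}\Big(\frac yx\Big)^z,
\]
and $z\Gamma(-z)\Gamma(z)=-\pi/\sin\pi z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Write $s=k+\sigma$ with $k\in\N_0$ and $\sigma\in(a-1,a)$, and let $g=J_-^sf$. Then $g=J_-^\sigma(1-\partial_t)^kf$, where $(1-\partial_t)^kf\in\Distr_+$ and $\sigma>-1$. Lemma \ref{lem:kernel} and the substitution $y=\rho x$ give
\[
\|g(-x)\|\leq\int_0^\infty\frac{\rho^\sigma}{1+\rho}\,\|g(\rho x)\|\ud\rho,\qquad x>0.
\]
As $\|g(\rho\,\cdot)\|_{L(\R_+)}=\rho^{-a}\|g\|_{L(\R_+)}$, Minkowski's inequality shows that
\[
\|g\|_{L(\R_-)}\leq\Big(\int_0^\infty\frac{\rho^{\sigma-a}}{1+\rho}\ud\rho\Big)\|g\|_{L(\R_+)}.
\]
The integral is finite because $-1<\sigma-a<0$. By Lemmas \ref{lem:J}\eqref{it:lift} and \ref{lem:norm},
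\[
\|f\|_{H^s(\R)}\lesssim\|g\|_{L(\R)}\lesssim\|g\|_{L(\R_+)}\lesssim\|f\|_{H^s(\R_+)}.\qedhere
\]
\end{proof}

\section{Interpolation with boundary conditions}\label{sec:int}

\subsection{Results on the half line}

\begin{theorem}\label{thm:main}
Let $X$ be a UMD space, $p\in(1,\infty)$ and $\gamma\in(-1,p-1)$. Let $s_0,s_1\in\R$, $\theta\in(0,1)$ and $s=(1-\theta)s_0+\theta s_1$. If $s>\frac{1+\gamma}{p}-1$ and $s\notin\frac{1+\gamma}{p}+\N_0$, then, with equivalent norms,
\[
[H^{s_0,p}_0(\R_+,w_\gamma;X),H^{s_1,p}_0(\R_+,w_\gamma;X)]_\theta=H^{s,p}_0(\R_+,w_\gamma;X).
\]
\end{theorem}

\begin{proof}
Put $Y_j=H_0^{s_j}(\R_+)$ and $s(z)=(1-z)s_0+zs_1$. The space $\Distr_+$ is dense in $Y_0\cap Y_1=H_0^{\max\{s_0,s_1\}}(\R_+)$. For $j=0,1$ and $\tau\in\R$ we have $s(j+i\tau)=s_j+i\tau(s_1-s_0)$, and
\begin{equation}\label{eq:gauss}
\sup_{\tau\in\R}\,\big|e^{(j+i\tau-\theta)^2}\big|\,e^{2|s_1-s_0||\tau|}<\infty.
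\end{equation}

\emph{Step 1: $[Y_0,Y_1]_\theta\hookrightarrow H_0^s(\R_+)$.} Let $F$ be a finite sum as in Lemma \ref{lem:Calderon}, with $D=\Distr_+$. By Lemma \ref{lem:J}\eqref{it:entire}, the function
\[
G(z)=e^{(z-\theta)^2}\big(J_-^{s(z)}F(z)\big)\big|_{\R_+}
\]
is entire with values in $L(\R_+)$, and it is bounded on $\{0\leq\Re z\leq1\}$. Lemma \ref{lem:norm} and \eqref{eq:gauss} give $\|G(j+i\tau)\|_{L(\R_+)}\lesssim\|F\|_\Hol$. By Lemma \ref{lem:norm} and the three lines lemma,
\[
\|F(\theta)\|_{H^s(\R_+)}\lesssim\|G(\theta)\|_{L(\R_+)}\lesssim\|F\|_\Hol.
\]
An arbitrary $F\in\Hol$ is a limit of such sums $F_n$. The sequence $F_n(\theta)\in\Distr_+$ is then Cauchy in $H_0^s(\R_+)$, and it tends to $F(\theta)$ in $Y_0+Y_1$. Hence $F(\theta)\in H_0^s(\R_+)$, with the same estimate.

\emph{Step 2: $H_0^s(\R_+)\hookrightarrow[Y_0,Y_1]_\theta$.} For $f\in\Distr_+$ let
\[
F(z)=e^{(z-\theta)^2}\big(J_+^{s-s(z)}f\big)\big|_{\R_+}.
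\]
By Lemma \ref{lem:J}\eqref{it:entire} and \eqref{it:plus}, $F$ is entire with values in $Y_0\cap Y_1$ and tends to zero in this space as $|\Im z|\to\infty$, uniformly in $0\leq\Re z\leq1$. Thus $F\in\Hol$ and $F(\theta)=f$. Lemma \ref{lem:J}\eqref{it:lift} and \eqref{eq:gauss} give $\|F(j+i\tau)\|_{Y_j}\lesssim\|f\|_{H^s(\R)}$. With Theorem \ref{thm:zero} we arrive at
\[
\|f\|_{[Y_0,Y_1]_\theta}\leq\|F\|_\Hol\lesssim\|f\|_{H^s(\R)}\lesssim\|f\|_{H^s(\R_+)}.
\]
The embedding follows because $\Distr_+$ is dense in $H_0^s(\R_+)$ and both spaces are complete and embed continuously into $\Distr'(\R_+;X)$.
\end{proof}

\subsection{Description by traces}

The proof of the main theorem is complete, and boundary values played no role in it. We now show that the spaces $H_0^s(\R_+)$ are the ones given by Dirichlet conditions; compare \cite[Proposition 6.6 and (6.6)]{LMV}. Let $W^k(\R_+)=W^{k,p}(\R_+,w_\gamma;X)$ be the Sobolev space of all $f$ with $f,f',\dots,f^{(k)}\in L(\R_+)$. For $0\leq j<k$ the value $f^{(j)}(0)$ is well defined and depends continuously on $f\in W^k(\R_+)$, since $L(\R_+)\hookrightarrow L^1(0,1;X)$. Let $W_0^k(\R_+)$ be the closed subspace on which these $k$ values vanish.

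\begin{proposition}\label{prop:traces}
Let $k\in\N_0$ and $a+k-1<s<a+k$.
\begin{enumerate}[$(1)$]
\item\label{it:tr1} For $0\leq j<k$, the map $\phi|_{\R_+}\mapsto\phi^{(j)}(0)$, $\phi\in\Schw(\R;X)$, has a unique bounded extension $\Tr_j:H^s(\R_+)\to X$.
\item\label{it:tr2} $H_0^s(\R_+)=\{f\in H^s(\R_+):\Tr_jf=0\text{ for }0\leq j<k\}$. For $k=0$ this means $H_0^s(\R_+)=H^s(\R_+)$.
\item\label{it:tr3} $H_0^k(\R_+)=W_0^k(\R_+)$ with equivalent norms.
\end{enumerate}
\end{proposition}

\begin{proof}
We use that $K_\alpha\in L^{p'}(\R,w_\gamma')$ for $\alpha>a$ and that $K_\alpha\in L^p(\R,w_\gamma)$ for $\alpha>1-a$.

\eqref{it:tr1}: For $0\leq j<k$ we have $s-j>a$. By \eqref{eq:potentials}, H\"older's inequality and Lemma \ref{lem:norm},
\[
\|J_-^j\phi(0)\|=\Big\|\int_0^\infty K_{s-j}(y)J_-^s\phi(y)\ud y\Big\|\lesssim\|J_-^s\phi\|_{L(\R_+)}\lesssim\|\phi|_{\R_+}\|_{H^s(\R_+)}.
\]
Now $\partial_t^j$ is a linear combination of $J_-^0,\dots,J_-^j$, and the restrictions of Schwartz functions are dense in $H^s(\R_+)$.

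\eqref{it:tr2}: Let $\widetilde H^r$ be the closure of $\Distr_+$ in $H^r(\R)$. Restriction maps it into $H_0^r(\R_+)$. Lemma \ref{lem:J}\eqref{it:lift} and \eqref{it:plus}, together with the density of $\Distr_+$ in $L(\R_+)$, show that for every $r\in\R$
\begin{equation}\label{eq:tilde}
g\in L(\R),\quad g|_{\R_-}=0\qquad\Longrightarrow\qquad J_+^{-r}g\in\widetilde H^r.
\end{equation}
We claim that
\begin{equation}\label{eq:cut}
\phi\in\Schw(\R;X),\quad\phi^{(j)}(0)=0\text{ for }0\leq j<k\qquad\Longrightarrow\qquad\one_{\R_+}\phi\in\widetilde H^s.
\end{equation}
Indeed, $J_+^{k+1}(\one_{\R_+}\phi)=\delta_0\,\phi^{(k)}(0)+h$, where $h=\one_{\R_+}J_+^{k+1}\phi$ is bounded and rapidly decreasing. With $\alpha=k+1-s>1-a$ we obtain
\[
J_+^s(\one_{\R_+}\phi)=K_\alpha\,\phi^{(k)}(0)+K_\alpha*h.
\]
Both terms vanish on $\R_-$ and belong to $L(\R)$, the second because it is again bounded and rapidly decreasing. So \eqref{eq:cut} follows from \eqref{eq:tilde}.

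The inclusion ``$\subseteq$'' in \eqref{it:tr2} is a consequence of \eqref{it:tr1}. Conversely, let $f\in H^s(\R_+)$ have vanishing traces, and choose $\phi_n\in\Schw(\R;X)$ with $\phi_n|_{\R_+}\to f$ in $H^s(\R_+)$. By \eqref{it:tr1}, $\phi_n^{(j)}(0)\to0$ for $0\leq j<k$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. After subtracting $\chi(t)\sum_{j<k}\phi_n^{(j)}(0)t^j/j!$ from $\phi_n$, we may assume that $\phi_n^{(j)}(0)=0$ for $0\leq j<k$. Then $\phi_n|_{\R_+}\in H_0^s(\R_+)$ by \eqref{eq:cut}, and hence $f\in H_0^s(\R_+)$.

\eqref{it:tr3}: Proposition \ref{prop:Mihlin} with $m(\xi)=(i\xi)^j(1+\xi^2)^{-k/2}$, $0\leq j\leq k$, gives $H^k(\R_+)\hookrightarrow W^k(\R_+)$, and therefore $H_0^k(\R_+)\hookrightarrow W_0^k(\R_+)$. Conversely, let $u$ be the extension by zero of $f\in W_0^k(\R_+)$. Because of the boundary conditions, $J_+^ku$ is the extension by zero of $(1+\partial_t)^kf\in L(\R_+)$. By \eqref{eq:tilde} and Lemma \ref{lem:J}\eqref{it:lift}, $f\in H_0^k(\R_+)$ and $\|f\|_{H^k(\R_+)}\lesssim\|J_+^ku\|_{L(\R)}\lesssim\|f\|_{W^k(\R_+)}$.
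\end{proof}

For $s_0=0$ and $s_1=1$, Theorem \ref{thm:main} and Proposition \ref{prop:traces} give
\begin{equation}\label{eq:model}
[L(\R_+),W_0^1(\R_+)]_\theta=
\begin{cases}
H^\theta(\R_+),&0<\theta<\frac{1+\gamma}{p},\\[2pt]
\{f\in H^\theta(\R_+):\Tr_0f=0\},&\frac{1+\gamma}{p}<\theta<1.
\end{cases}
\end{equation}

\subsection{Results on the whole line}

Let $H_0^s(\R)$ be the closure of $C_c^\infty(\R\setminus\{0\};X)$ in $H^s(\R)$. We also recover \cite[Theorem 6.5]{LMV}.

\begin{corollary}
Let $\theta\in(0,1)$, and suppose that $s_0$, $s_1$ and $s=(1-\theta)s_0+\theta s_1$ are admissible. Then $[H_0^{s_0}(\R),H_0^{s_1}(\R)]_\theta=H_0^s(\R)$.
\end{corollary}

\begin{proof}
The reflection $f\mapsto f(-\,\cdot)$ is an isometry of $H^r(\R)$. Hence $Rf=(f|_{\R_+},f(-\,\cdot)|_{\R_+})$ defines a bounded operator $H_0^r(\R)\to H_0^r(\R_+)\times H_0^r(\R_+)$ with dense range. Let $r$ be admissible and $f\in C_c^\infty(\R\setminus\{0\};X)$. Theorem \ref{thm:zero}, applied to $\one_{\R_+}f$ and to the reflection of $\one_{\R_-}f$, gives $\|f\|_{H^r(\R)}\lesssim\|Rf\|$. So $R$ is an isomorphism for $r\in\{s_0,s_1,s\}$, and the assertion follows from Theorem \ref{thm:main}.
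\end{proof}

\begin{remark}
The one-dimensional case of the multiplier theorem \cite[Theorem 4.1]{LMV} is a by-product. For admissible $s$, Theorem \ref{thm:zero} gives $\|\one_{\R_+}f\|_{H^s(\R)}\lesssim\|f\|_{H^s(\R)}$ for $f\in C_c^\infty(\R\setminus\{0\};X)$. If $a-1<s<a$, these functions are dense in $H^s(\R)$, as one sees by applying \eqref{eq:cut} with $k=0$ to a Schwartz function and to its reflection.
\end{remark}

\end{document}
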